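\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bs}{\setminus}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}

\title{Worst case expansions without monadic predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braunfeld and Laskowski determined when a model of a complete theory $T$ can be expanded by a given relation $Y$ so that the result is not monadically NIP. We eliminate the further monadic expansion from their theorem. Any two structures of the same infinite cardinality, neither purely monadic and not both mutually algebraic, can be overlaid so that the overlay itself uniformly defines all finite graphs. The theories $T$ for which every countable graph can be defined, whatever the non-monadic relation $Y$, are exactly those that are not mutually algebraic. We also treat the purely monadic cases, and so determine when all overlays of two structures are NFCP, stable, or NIP.
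\end{abstract}

\maketitle

\section{Introduction}

How complicated can a structure become when a second structure is laid on top of it? Baldwin and Shelah \cite{BS} studied this question when the second structure consists of unary predicates. Braunfeld and Laskowski \cite[Theorem 1.2]{BL} allowed an arbitrary relation. Suppose that a complete theory $T$ is not purely monadic, that $\lambda\ge|T|$, and that $Y\subseteq\lambda^k$ is not monadic. They proved that there are two alternatives. If $T$ and $(\lambda,Y)$ are both mutually algebraic (equivalently, monadically NFCP), then so is $(M,Y)$ for every $M\models T$ with universe $\lambda$. Otherwise some such $(M,Y)$ is not monadically NIP.

The second alternative says little about $(M,Y)$ itself. For example, $\omega^3$ with the equivalence relations ``same first coordinate'' and ``same second coordinate'' is not monadically NIP, yet it is $\omega$-stable. To obtain complicated graphs from the argument of \cite{BL}, one passes to an elementary extension and adds unary predicates. We show that neither step is needed.

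\begin{definition}
Let $M$ and $N$ be structures of the same infinite cardinality, in disjoint languages. An \emph{overlay} of $M$ and $N$ is the expansion of $M$ by the image of $N$ under a bijection $N\to M$.

A structure $M$ \emph{defines} a graph $G$ if $G\cong(V,E)$ for some definable $V\subseteq M^1$ and $E\subseteq V^2$. It \emph{uniformly defines all finite graphs} if one pair of formulas, with varying parameters, does this for every finite $G$.

A relation on a set $X$ is \emph{monadic} if it is definable in some $(X,U_1,\dots,U_n)$ with the $U_i$ unary. A structure is \emph{purely monadic} if all its definable relations are monadic.
\end{definition}

\begin{theorem}\label{main}
Let $M$ and $N$ be structures of the same infinite cardinality, neither of them purely monadic. If they are not both mutually algebraic, then some overlay of $M$ and $N$ uniformly defines all finite graphs. In particular, it has the independence property.
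\end{theorem}

Nothing is assumed about the languages, the cardinality, or saturation. Taking $N=(\lambda,Y)$, we see that in the second alternative above, \emph{every} model of $T$ of size $\lambda$ has a copy $M$ for which $(M,Y)$ uniformly defines all finite graphs.

One would like to define arbitrary countable graphs as well. This is not always possible, and we determine for which theories it is.

\begin{theorem}\label{countable}
Let $T$ be a complete theory with infinite models, and let $\lambda\ge|T|$ be infinite. The following are equivalent.
\begin{enumerate}
\item $T$ is not mutually algebraic.
\item For every non-monadic $Y\subseteq\lambda^k$ and every countable graph $G$, there is $M\models T$ with universe $\lambda$ such that $(M,Y)$ defines $G$.
\end{enumerate}
\end{theorem}

So under (1), the structure $(M,Y)$ itself can be made to interpret true arithmetic, or any other countable structure in a finite language.

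The purely monadic cases are immediate in \cite{BL}, where unary predicates come for free. Here they require an argument. The result is a complete classification.

\begin{theorem}\label{classification}
Let $M$ and $N$ be structures of the same infinite cardinality, each defining some relation that is not definable from equality and parameters. Let $\PP$ be one of NFCP, stable, and NIP. The following are equivalent.
\begin{enumerate}
\item Every overlay of $M$ and $N$ is $\PP$.
\item Every overlay of $M$ and $N$ is monadically $\PP$.
\item Both structures are mutually algebraic, or one is purely monadic and the other is monadically $\PP$.
\end{enumerate}
\end{theorem}

If $N$ defines only relations that are definable from equality and parameters, then every overlay has the same definable sets as $M$.

As in \cite[Section 5]{BL}, our graphs are coded by crossing configurations from the two structures. The new difficulty is that a bijection must also place all the points outside these configurations, and no unary predicates are available to hide them. We use the definable sets of one structure as predicates on the other. Their sizes are not under our control, so they must be padded with points that do no harm.

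The closest earlier results that avoid arbitrary monadic expansions concern a single predicate on a suitably chosen model. Laskowski \cite[Theorem 3.3]{Las} showed that one predicate can produce the finite cover property in any theory that is not mutually algebraic. Our Lemma~\ref{triples} is a variant of the configuration used by him and by Baldwin and Baizhanov \cite{BB} for non-trivial weakly minimal theories. Particular pairs of stable structures with an unstable overlay appear in \cite[Section 9]{Sud}. Shelah's classification of second-order quantifiers \cite{Sh73,Sh86} also measures a relation through its isomorphic copies, but there a formula may use many copies, while we have only one.

Section~\ref{configs} finds the configurations we need inside a fixed structure. Section~\ref{framesec} shows how one predicate of prescribed size yields an equivalence relation. Theorems~\ref{main} and~\ref{countable} are proved in Section~\ref{overlays}, and Theorem~\ref{classification} in Section~\ref{onepred}.

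\section{Preliminaries}

Structures are infinite, and definable means definable with parameters. A structure has a property of theories if its theory does. We follow \cite{BL} for the definitions of NFCP, stability, NIP, and their monadic variants. Recall that NFCP implies stability, which implies NIP, and that NFCP theories eliminate $\exists^\infty$. A definable subset of $M$ is regarded as a structure by giving it the restrictions of all definable relations of $M$.

Two points are \emph{twins} for a relation $R$ if their transposition preserves $R$. This is an equivalence relation, definable from $R$. It has finitely many classes if and only if $R$ is monadic.

A relation is \emph{mutually algebraic} if there is a finite bound on the number of its tuples containing any one point. A structure is mutually algebraic if each definable relation is a boolean combination of definable mutually algebraic relations, with dummy variables allowed. Purely monadic structures are mutually algebraic. A theory is \emph{weakly minimal} if each non-algebraic $1$-type over a model has exactly one non-algebraic extension to any larger model. In that case, forking independence of points is algebraic independence. Such a theory is \emph{trivial} if over no set are there three points that are dependent but pairwise independent.

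\begin{fact}\label{MA}
\begin{enumerate}
\item \cite[Theorem 3.3]{Las} A structure is mutually algebraic if and only if it is monadically NFCP, if and only if it is weakly minimal and trivial.
\item \cite[Lemma 5.1]{BL} An overlay of two mutually algebraic structures is mutually algebraic.
\item \cite[Lemma 4.4]{BL} A mutually algebraic structure that is not purely monadic defines a mutually algebraic relation with infinitely many non-constant tuples.
\end{enumerate}
\end{fact}

The next fact is used only in Section~\ref{onepred}. In (2) and (3), extra parameters have been absorbed into the tuples.

\begin{fact}\label{grids}
\begin{enumerate}
\item \cite{BS}, \cite[Fact 2.8]{BL} A stable, monadically NIP structure is monadically stable.
\item \cite[Theorem 1.1]{BLnip} If $M$ is not monadically NIP, there is $\phi(z,\bar x,\bar y)$ such that for each $n$ there are $\bar a_i,\bar b_j,c_{ij}$ in $M$, for $i,j<n$, with $\phi(c_{kl},\bar a_i,\bar b_j)$ if and only if $(k,l)=(i,j)$.
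\item \cite[Corollary 3.4]{BL} If $M$ is stable and monadically NIP but not mutually algebraic, there is $\phi(z,\bar x)$ such that for each $n$ there are $\bar a_i$ and distinct $c_{ij}$ in $M$, for $i,j<n$, with $\phi(c_{kl},\bar a_i)$ if and only if $k=i$.
\end{enumerate}
\end{fact}

\begin{definition}
A family of sets is \emph{narrow} if there are $m<\omega$ and sets $X_1,\dots,X_m$ such that each member of the family differs from some $X_i$ in at most $m$ points.

A \emph{thin graph} is a locally finite graph with infinitely many edges. A structure \emph{has a thin graph} if there is a definable one on its universe.
\end{definition}

A thin graph has infinitely many edges with pairwise disjoint closed neighborhoods. We call such edges \emph{separated}. By a \emph{definable family} we mean one of the form $\{\phi(M,\bar b):\bar b\in B\}$, where $B$ is definable and $\phi(M,\bar b)\subseteq M^1$.

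\begin{lemma}\label{narrow}
\begin{enumerate}
\item If a family is not narrow, then for each $n$ and each finite set $F$ it has members $D,D'$ such that $D\bs D'$ misses $F$ and has at least $n$ points.
\item $M$ is weakly minimal if and only if all its definable families are narrow. In that case it eliminates $\exists^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are infinitely many members that pairwise differ in at least $2n$ points. Two of them agree on $F$.

(2) After doubling $m$, the sets $X_i$ can be taken from the family. So narrowness with a given $m$ is a first-order condition. Suppose all definable families are narrow. Then the finite members of each have bounded size. Moreover, for models $M_1\preceq M_2$ of the theory, each definable subset of $M_2$ differs finitely from one defined over $M_1$. This gives weak minimality.

Conversely, in a sufficiently saturated extension, a non-narrow family has as many members as we like with pairwise infinite differences. Any two of these are distinguished by a non-algebraic type. But weak minimality bounds the number of non-algebraic $1$-types over a model.
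\end{proof}

\section{Finding configurations in a fixed structure}\label{configs}

We begin with the weakly minimal case.

\begin{lemma}\label{triples}
Let $M$ be weakly minimal and not mutually algebraic. There are a definable $R\subseteq M^3$ and $K<\omega$ with the following properties.
\begin{enumerate}
\item[(a)] The entries of a triple in $R$ are distinct, and any two of them leave at most $K$ possibilities for the third.
\item[(b)] The set $C$ of those $c$ for which $R(\cdot,\cdot,c)$ is infinite is itself infinite and definable.
\item[(c)] There are $c^*\in C$ and distinct points $c_i$, $u_n$, $u'_n$, and $x_{n,i}$, for $i$ even and $n$ odd (with $i<n$ in $x_{n,i}$), such that $R(u_n,u'_n,c^*)$ and $R(u_n,x_{n,i},c_i)$. Every triple in $R$ whose entries are among these indexed points consists, in some order, of some $x_{n,i}$, the point $c_i$, and one of $u_n,u'_n$.
\end{enumerate}
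\end{lemma}

\begin{proof}
By Fact~\ref{MA}(1), some elementary extension has a set $A$ and three points that are pairwise independent over $A$, each algebraic over $A$ and the other two. A formula in their type witnessing the three algebraicities gives a relation satisfying (a) and (b). Since $\exists^\infty$ is eliminated, these are first-order conditions on its parameters, which can therefore be taken in $M$.

For $c\in C$, let $S_c$ be the infinite set of first entries of $R(\cdot,\cdot,c)$. By narrowness, there is an infinite $C_0\subseteq C$ on which the sets $S_c$ pairwise differ finitely. Fix $c^*\in C_0$. For all $n<\omega$, of either parity, recursively choose $u_n\in S_{c^*}\cap\bigcap_{i<n}S_{c_i}$, a point $u'_n$ with $R(u_n,u'_n,c^*)$, and $c_n\in C_0$. By (a), we can keep all these points distinct. For $i<n$, choose $x_{n,i}$ with $R(u_n,x_{n,i},c_i)$.

By Ramsey's theorem, we may assume that the truth of an equality or an instance of $R$ among these points depends only on the order type of the indices. Then by (a), changing either index of $x_{n,i}$ changes the point. It follows that in a true equality or instance of $R$, no index occurs in only one entry. Otherwise we could spread the indices apart and vary that one, obtaining too many values for a single entry.

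Now keep only the points listed in (c). Each has at most one even and at most one odd index. By the last paragraph they are distinct, and a triple in $R$ among them contains some $x_{n,i}$. One of its other entries has index $n$, and the remaining one has index $i$. Neither can have a second index, as that index would occur only once.
\end{proof}

\begin{corollary}\label{wmthin}
A weakly minimal structure that is not purely monadic has a thin graph.
\end{corollary}

\begin{proof}
In the mutually algebraic case, join two distinct points if they occur in a common tuple of the relation from Fact~\ref{MA}(3). Otherwise, symmetrize the relation $R(\cdot,\cdot,c^*)$ of Lemma~\ref{triples}.
\end{proof}

Next we study structures with no thin graph. If all binary relations are monadic, we work with the sections of a relation of higher arity.

\begin{lemma}\label{sections}
Suppose $M$ is not purely monadic, but all its definable binary relations are monadic. There are a non-monadic definable relation $R$ and equivalence relations $E_b$, for $b\in M$, uniformly definable without parameters in $(M,R)$, with the following properties. We write $[y]_b$ for the $E_b$-class of $y$.
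\begin{enumerate}
\item[(a)] Each $E_b$ has finitely many classes, one of which is $\{b\}$.
\item[(b)] If $y\mathrel{E_b}y'$ for all $b\notin\{y,y'\}$, then $y$ and $y'$ are twins for $R$.
\item[(c)] For each $y$ there is a finite family $\mathcal Z_y$ such that every $[y]_b$ with $b\ne y$ equals $Z\bs\{b\}$ for some $Z\in\mathcal Z_y$. The members of $\mathcal Z_y$ are definable over any elementary substructure of $(M,R)$ containing $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be definable and non-monadic, of least arity. Consider the relations obtained from $R$ by setting one variable equal to $b$, and the binary relations obtained from $R$ by identifying variables. All of them are monadic. Let $E_b$ be the common refinement of their twin relations and the partition $\{\{b\},M\bs\{b\}\}$. This gives (a).

For (b), the first group of relations shows that the transposition of $y$ and $y'$ preserves $R$ on tuples with an entry outside $\{y,y'\}$. The second group deals with the remaining tuples.

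For (c), the binary relation $\{(x,b):x\mathrel{E_b}y\}$ is monadic. Let $\mathcal Z_y$ consist of the unions of its twin classes.
\end{proof}

\begin{lemma}\label{binary}
Suppose $M$ is not purely monadic and has no thin graph. Then there is a non-narrow definable family $\{\phi(M,\bar b):\bar b\in X^r\}$, with $X$ definable, such that either $X$ is countable, or $X=M$ and $r=1$.
\end{lemma}

\begin{proof}
First suppose that some definable binary relation $R$ is not monadic. We claim that its rows or its columns form a non-narrow family, which gives the second alternative. Suppose both are narrow. Choose columns $X_1,\dots,X_m$ such that every column is within $m$ points of one of them, and let $Y_i$ be the set of $b$ for which $X_i$ is the first such. Then
$$S=R\mathbin{\triangle}\bigcup_i(X_i\times Y_i)$$
is not monadic, its rows are narrow, and its columns have at most $m$ points. Only finitely many rows of $S$ are infinite, since otherwise $m+1$ of them would be almost equal and so would share a point. Delete these rows and the diagonal. What remains is still non-monadic, hence infinite, and its symmetrization is a thin graph. This is a contradiction.

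Now suppose that all definable binary relations are monadic. Take $R$ and $E_b$ from Lemma~\ref{sections}, and a countable $M_0\preceq(M,R)$.

\begin{claim*}
Every $y\notin M_0$ has a twin for $R$ other than itself.
\end{claim*}

Fix $b$. By (a) and (c), the union of the classes $[x]_b$ with $x\in M_0\bs\{b\}$ is $Z\bs\{b\}$ for some $M_0$-definable $Z$. The complement of $Z$ has no point in $M_0$ except perhaps $b$, so it is contained in $\{b\}$. Hence every $E_b$-class other than $\{b\}$ meets $M_0$, and is obtained by deleting $b$ from an $M_0$-definable set.

Choose $b_1,\dots,b_t\ne y$ so that every member of $\mathcal Z_y$ that represents some $[y]_b$ as in (c) represents some $[y]_{b_j}$. The set $\bigcap_j[y]_{b_j}$ is cofinite in an $M_0$-definable set containing $y$, so it is infinite. Any $y'\neq y$ in it lies in $[y]_b$ for all $b\notin\{y,y'\}$. The claim now follows from (b).

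Thus the definable set $W$ of points with no other twin is countable. The twin relation of $R$ is binary, hence monadic, so it has only finitely many classes that are not singletons. By Corollary~\ref{wmthin}, $(M,R)$ is not weakly minimal. So it has a non-narrow family $\{\phi(M,\bar b):\bar b\in M^r\}$ with $\phi$ free of parameters. Let $X$ consist of $W$ and $r$ points from each remaining twin class, or the whole class if it is smaller. Any $\bar b\in M^r$ is carried into $X^r$ by an automorphism of $(M,R)$ that moves at most $2r$ points. So the family indexed by $X^r$ is not narrow either.
\end{proof}

A structure is \emph{minimal} if each definable subset is finite or cofinite. Let $N^+$ be the expansion of $N$ by the relations $\{\bar b:\phi(N,\bar b)\text{ is finite}\}$, for all formulas $\phi(x,\bar y)$ of $N$.

\begin{lemma}\label{minimal}
If $N$ is minimal and not purely monadic, then $N^+$ has a thin graph.
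\end{lemma}

\begin{proof}
Suppose not. We first show that every binary relation $R$ definable in $N$ is monadic. Let $X$ be the set of points whose row is finite, and $Y$ the set of points whose column is finite. Both are definable in $N^+$. As there is no thin graph, $R\cap(X\times Y)$ has only finitely many pairs off the diagonal. The same holds for the complement of $R$ within $(N\bs X)\times(N\bs Y)$.

Suppose $X$ and $N\bs Y$ are both infinite. For $x\in X$, let $F_x$ be the finite set $R(x,\cdot)\bs Y$. The columns indexed by $N\bs Y$ are cofinite, so for each $x$ we have $F_x\subsetneq F_{x'}$ for all but finitely many $x'\in X$. Join distinct $x,x'\in X$ if no $F_{x''}$ lies strictly between $F_x$ and $F_{x'}$. This graph is locally finite, and every $x\in X$ has a neighbor, so it is thin. Hence one of $X$ and $N\bs Y$ is finite. Applying this to the complement of $R$, so is one of $N\bs X$ and $Y$. Thus $R$ is monadic on all four pieces.

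Now take $R$ and $E_b$ from Lemma~\ref{sections}. Join two distinct points if they lie in a common finite class of some $E_b$. This graph is definable in $N^+$, and it is locally finite by (c). So its edges lie within a finite set $F$. The binary relation ``$[y]_b=\{y\}$'' is monadic, so by minimality it has a cofinite twin class $H$.

Let $y\in H\bs F$ and $b\ne y$. If $[y]_b$ were a singleton, then all points of $H\bs\{b\}$ would have singleton classes, contrary to (a). As $y\notin F$, the class $[y]_b$ is therefore infinite, and so cofinite. By (b), all points of $H\bs F$ are twins for $R$. Then $R$ is monadic, a contradiction.
\end{proof}

Finally, we look for spare definable sets. Say that $M$ \emph{has blocks} if there are $\psi(x,\bar y)$ and tuples $\bar b_n$ such that each \emph{block} $B_n=\psi(M,\bar b_n)$ is finite, $|B_n|\ge n$, and $B_0,\bar b_0,B_1,\bar b_1,\dots$ are pairwise disjoint.

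\begin{lemma}\label{room}
Suppose $M$ is not weakly minimal.
\begin{enumerate}
\item If $M$ has arbitrarily many pairwise disjoint infinite definable sets, then for every $k$ it has a partition into definable sets $Z,D_0,\dots,D_{k-1}$ such that each $D_i$ is infinite, $|Z|=|M|$, and $Z$ is not weakly minimal.
\item Otherwise $M$ has blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{\phi(M,\bar b):\bar b\in M^r\}$ be non-narrow.

(1) Partition $M$ into $k+r+2$ infinite definable sets. For some parts $X_0,\dots,X_r$, not necessarily distinct, the family of sets $\phi(M,\bar b)\cap X_0$ with $\bar b\in X_1\times\dots\times X_r$ is not narrow. Take the $D_i$ among the other parts, leaving a part of size $|M|$ in $Z$.

(2) Partition $M$ into the largest possible number of infinite definable sets. Every definable set then differs finitely from a union of parts. So for some such union $X$, the sets $\phi(M,\bar b)\mathbin{\triangle}X$ include arbitrarily large finite sets. Apply Lemma~\ref{narrow}(1) repeatedly to the finite ones. This gives pairwise disjoint finite sets $\psi(M,\bar b_n)$ whose sizes tend to infinity.

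Pass to a subsequence on which each coordinate of $\bar b_n$ is constant or injective, and absorb the constant coordinates into $\psi$. Now each point lies in only finitely many of the sets $\psi(M,\bar b_n)\cup\bar b_n$, so on a further subsequence these are pairwise disjoint. Finally, add the conjunct $x\notin\bar y$ to $\psi$ and reindex.
\end{proof}

\section{Defining an equivalence relation with one predicate}\label{framesec}

\begin{definition}
Let $|M|=\lambda$ and $\aleph_0\le\kappa\le\lambda$. A \emph{$\kappa$-frame} in $M$ is a pair $(P,E)$ such that $P\subseteq M$, $|P|=\kappa$, $|M\bs P|=\lambda$, and $E$ is an equivalence relation on $M\bs P$ that is definable in $(M,P)$ and has infinitely many classes that are not singletons.

The frame is \emph{unbounded} if for each $n$ it has infinitely many classes with at least $n$ points. It is \emph{full} if it has infinitely many infinite classes.
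\end{definition}

When a formula $\phi(x,y_1,\dots,y_r)$ is understood, write $x\equiv_Px'$ if $\phi(x,\bar b)\leftrightarrow\phi(x',\bar b)$ for all $\bar b\in P^r$. This equivalence relation is definable in $(M,P)$.

\begin{lemma}\label{ramsey}
Suppose $X$ is definable and $\{\phi(M,\bar b):\bar b\in X^r\}$ is not narrow. Let $A$ be a countable elementary substructure of $(M,\phi,X)$, and let $j_0,j_1,\dots\in X$. Then there is a countably infinite $P\subseteq X$, containing $j_n$ for infinitely many $n$, and there are sets $C_i\subseteq A\bs P$ with $|C_i|=i$, for $i\ge1$, that lie in distinct $\equiv_P$-classes.
\end{lemma}

\begin{proof}
Enumerate $A$. By Lemma~\ref{narrow}(1), there are $\bar b_n,\bar b'_n\in(X\cap A)^r$ such that $S_n=\phi(A,\bar b_n)\bs\phi(A,\bar b'_n)$ has at least $n$ points and misses the first $n$ points of $A$. Let $\bar e_n=\bar b_n\bar b'_nj_n$, and put $s_i=(2r+1)(i+r+1)$.

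We recursively choose infinite sets $\omega=I_0\supseteq I_1\supseteq\cdots$, indices $n_i\in I_i$ with $n_i<\min I_{i+1}$, and finite sets $F_i\subseteq S_{n_i}$. At step $i$, take $n_i$ so large that $S_{n_i}$ misses $F_0,\dots,F_{i-1}$ and contains a set $F_i$ of size $s_i+i\,2^{s_i^r}$. Then use Ramsey's theorem to choose $I_{i+1}$ so that $(\bar e_n:n\in I_{i+1})$ is indiscernible over $F_i\bar e_{n_0}\cdots\bar e_{n_i}$ for all instances of $\phi$ and equality.

Let $P=\bigcup_m\bar e_{n_m}$ and $P_i=\bigcup_{m\le i+r}\bar e_{n_m}$, so that $|P_i|\le s_i$. By indiscernibility, $F_i\cap P=F_i\cap P_i$, and $\equiv_P$ agrees with $\equiv_{P_i}$ on $F_i$. So $F_i\bs P$ has at least $i\,2^{s_i^r}$ points, lying in at most $2^{s_i^r}$ classes. Choose $C_i$ inside one of these. For $m<i$, the set $S_{n_i}$ contains $C_i$ and misses $C_m$, so the classes are distinct. In particular $P$ is infinite.
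\end{proof}

\begin{proposition}\label{frames}
Let $|M|=\lambda$ and $\aleph_0\le\kappa\le\lambda$.
\begin{enumerate}
\item If $M$ has a thin graph, it has a $\kappa$-frame whose classes have at most two points.
\item If $M$ is not weakly minimal, it has an unbounded $\aleph_0$-frame.
\item If $M$ is not purely monadic and has no thin graph, it has an unbounded $\kappa$-frame.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take separated edges $e_0,e_1,\dots$. Put into $P$ the ends of the odd-numbered ones, and all points that are adjacent to an end of some $e_n$ without lying on it. If $\kappa$ is uncountable, add $\kappa$ further points not on any $e_n$, leaving $\lambda$ points outside. Call two distinct points outside $P$ equivalent if each is the only neighbor of the other outside $P$. The even-numbered edges are classes.

(2) This follows from Lemmas~\ref{narrow}(2) and~\ref{ramsey}.

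(3) By (2) and Corollary~\ref{wmthin}, we may assume that $\kappa$ is uncountable. Take $\phi$ from Lemma~\ref{binary}. Call a definable set $X$ \emph{good} if $|M\bs X|\ge\kappa$ and the family indexed by $X^r$ is not narrow.

Suppose some $X$ is good. Take $A$ and a countable $P_0\subseteq X$ from Lemma~\ref{ramsey}. Form $P$ by adding $\kappa$ points of $M\bs(X\cup A)$, leaving $\lambda$ points outside. Then $P_0=P\cap X$, so $\equiv_{P_0}$ gives the frame.

Suppose no set is good. Then the first alternative of Lemma~\ref{binary} fails, so $r=1$. Fix a countable $A\preceq(M,\phi)$. We claim that there are only countably many traces $\phi(A,b)$, for $b\in M$.

For $a\in A$, one of $\phi(a,M)$ and its complement indexes a non-narrow family. Call the other one $X_a$. Since the first is not good, $|X_a|<\kappa$. Since $X_a$ is not good either, it indexes a narrow family, which has only countably many traces on $A$. All points outside $\bigcup_{a\in A}X_a$ have the same trace. This proves the claim.

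Thus either some trace is shared by at least $\kappa$ points, or there is a sequence of traces whose numbers of points increase to $\kappa$. In both cases there are $j_0,j_1,\dots$ such that, for every infinite $I\subseteq\omega$, at least $\kappa$ points have the trace of some $j_n$ with $n\in I$. Apply Lemma~\ref{ramsey} to this sequence, with $X=M$, to get $P_0$. Form $P$ by adding $\kappa$ points outside $A$, each with the trace of some $j_n\in P_0$, again leaving $\lambda$ points outside. On $A$ the relations $\equiv_P$ and $\equiv_{P_0}$ coincide, so $\equiv_P$ gives the frame.
\end{proof}

The last lemma of this section provides room for surplus points. A set is \emph{invariant} for an equivalence relation if it is a union of classes.

\begin{lemma}\label{groups}
Let $E$ be an equivalence relation on a set of infinite size $\lambda$, and let $\mathcal C$ be an infinite set of classes. After breaking at most one class into singletons, we can find an infinite $\mathcal C'\subseteq\mathcal C$ and infinitely many pairwise disjoint invariant sets of size $\lambda$ that miss $\bigcup\mathcal C'$.
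\end{lemma}

\begin{proof}
If some class has size $\lambda$, break it. Now either there are $\lambda$ classes, or $\lambda$ is singular and the sizes of the classes are cofinal in $\lambda$. In both cases there are pairwise disjoint invariant sets $X_0,X_1,\dots$ of size $\lambda$. Infinitely many members of $\mathcal C$ miss all the even-numbered $X_n$, or infinitely many miss all the odd-numbered ones.
\end{proof}

Breaking a class does not affect the definability of $E$.

\section{Overlays that define graphs}\label{overlays}

We give three constructions, from which Theorems~\ref{main} and~\ref{countable} follow by cases. Throughout, $|M|=|N|=\lambda$. We build the bijection in pieces, and identify points that correspond under it.

\begin{proposition}\label{wm}
Suppose $M$ is weakly minimal but not mutually algebraic, and $N$ is not purely monadic. Then every countable graph $G$ is defined in some overlay.
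\end{proposition}

\begin{proof}
Any finite graph is definable with parameters, so assume $G$ is infinite. We use the notation of Lemma~\ref{triples}, and take the vertex set of $G$ to be $V=\{c_4,c_6,c_8,\dots\}$.

\emph{Case 1: $N$ is not minimal.} Then $N$ has an infinite definable set $D$ with $|N\bs D|=\lambda$. It suffices to find $U\subseteq M$, with $|U|=|D|$ and $|M\bs U|=\lambda$, such that $(M,U)$ defines $G$.

Put $V$ into $U$. For each edge $c_ic_j$, choose an odd $n>i,j$ and add $u_n,x_{n,i},x_{n,j}$. For each vertex $c_i$, choose three odd $n>i$ and add the points $u_n,x_{n,i}$. Use no $n$ twice. Call a three-element subset of $U$ a \emph{line} if some ordering of it lies in $R$. By Lemma~\ref{triples}(c), the lines are the sets $\{u_n,x_{n,i},c_i\}$ contained in $U$. So $V$ is the set of points on at least three lines. Distinct vertices are adjacent exactly when a line through one meets a line through the other.

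The set $U$ is countably infinite and coinfinite. If $D$ is uncountable, add $|D|$ further points one at a time without creating lines. By Lemma~\ref{triples}(a), fewer than $\lambda$ points are forbidden at each step. Discarding half of the new points ensures $|M\bs U|=\lambda$.

\emph{Case 2: $N$ is minimal.} A finite or cofinite set $X\subseteq M$ is cofinite if and only if for each $c\in C$ there are $u,x\in X$ with $R(u,x,c)$. Hence every overlay defines the relations of $N^+$. By Lemma~\ref{minimal}, there is a thin graph $\Gamma$ on $N$ that is definable in every overlay. Let $\Lambda$ be the symmetrization of $R(\cdot,\cdot,c^*)$, a locally finite graph on $M$. Put
\begin{align*}
U&=\{u_n,u'_n:n\text{ odd}\}, &X_i&=\{x_{n,i}:n>i\text{ odd}\},\\
D(c)&=\{x:\exists u\in U\ R(u,x,c)\}, &S&=U\cup V\cup D(c_2)\cup\bigcup_{v\in V}D(v).
\end{align*}
By Lemma~\ref{triples}(c), the indexed points that lie in $D(c_i)$ are exactly those of $X_i$. In particular, the countable set $S$ misses $X_0$. Choose a matching $\mu$ on $S$ that consists of:
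\begin{itemize}
\item all the pairs $u_nu'_n$;
\item for each $v\in V$, a pair joining $v$ to a point of $X_2$;
\item for each edge $c_ic_j$ of $G$, a pair joining $X_i$ to $X_j$.
\end{itemize}
As the $X_i$ are infinite, we can arrange that only the pairs of the first kind are edges of $\Lambda$.

Take infinitely many separated edges of $\Gamma$, and set infinitely many of them aside. Identify each pair in $\mu$ with one of the others, and each remaining point of $S$ with an end of a further one. The edges of $\Gamma$ inside $S$ are now exactly the pairs in $\mu$. Next identify the remaining $\Gamma$-neighbors of $S$, one at a time, with points of $X_0$, leaving infinitely many points of $X_0$ unused. Both sides have $\lambda$ unused points, and we complete the bijection by back-and-forth. In these last two phases we never create an edge common to $\Gamma$ and $\Lambda$. By local finiteness, this excludes only finitely many choices at each step.

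In the overlay, $U$ is the set of ends of the edges common to $\Gamma$ and $\Lambda$. So the sets $D(c)$ are uniformly definable. Then $V$ is the set of $\Gamma$-neighbors of $D(c_2)$ that lie outside $D(c_0)$. Distinct $v,w\in V$ are adjacent in $G$ exactly when an edge of $\Gamma$ joins $D(v)$ to $D(w)$.
\end{proof}

In the second construction, spare definable sets of $M$ serve as predicates on $N$. These produce new definable sets, which in turn serve as predicates on $M$.

\begin{proposition}\label{pads}
Suppose $N$ is not purely monadic, and $M$ is partitioned into definable sets $Z,D_0,\dots,D_3$, with each $D_i$ infinite and $|Z|=\lambda$. Suppose also that one of the following holds.
\begin{enumerate}
\item $Z$ has an unbounded $\kappa$-frame for every infinite $\kappa\le\lambda$.
\item $Z$ has an unbounded $\aleph_0$-frame and $N$ has a thin graph.
\end{enumerate}
Then every locally finite countable graph $G$ is defined in some overlay. If the frames in $Z$ can be taken full, this holds for every countable graph $G$.
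\end{proposition}

\begin{proof}
By Proposition~\ref{frames}, $N$ has a $|D_3|$-frame $(Q,F)$. If $N$ has a thin graph, take its classes to have at most two points. Identify $Q$ with $D_3$, so that $F$ will be definable.

By Lemma~\ref{groups}, we may assume there are four disjoint infinite families $\mathcal K_0,\dots,\mathcal K_3$ of non-singleton $F$-classes. We may further assume there are pairwise disjoint invariant sets $N_0,N_1,N_2,N^*$, and $N_v$ for each vertex $v$ of $G$, all of size $\lambda$ and missing these classes. Take each $\mathcal K_i$ countable.

For $i<3$, let $Q_i$ consist of one point from each class in $\mathcal K_i$ and a subset of $N_i$, chosen so that $|Q_i|=|D_i|$. Identify $Q_i$ with $D_i$. Let $Y_i$ be the set of points outside $Q_i$ that are $F$-equivalent to a point of $Q_i$. The sets $Y_0,Y_1,Y_2$ are infinite, pairwise disjoint and so far unused, and they will be definable. If $N$ has a thin graph, we choose the subset of $N_i$ to be invariant, so that $Y_i$ is countable.

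By hypothesis, $Z$ has an unbounded (or full) $|Y_2|$-frame $(P,E)$. Identify $Y_2$ with $P$, so that $E$ will be definable. By Lemma~\ref{groups}, we may assume there are distinct $E$-classes $C_v$ with $|C_v|\ge\deg(v)+2$. We may further assume there are pairwise disjoint invariant sets $Z_0,Z_1,Z^*$ of size $\lambda$ that miss these classes.

For $i=0,1$, identify $Y_i$ with a set consisting of one unused point from each $C_v$ and a subset of $Z_i$. The points of $Y_1$ that are $E$-equivalent to a point of $Y_0$ then form a definable set $V$. It consists of exactly one point from each $C_v$.

For each edge $vw$ of $G$, choose a new class in $\mathcal K_3$. Identify one of its points with an unused point of $C_v$, and another with an unused point of $C_w$. Fill the rest of each $C_v$ with points of $N_v$. The unused sets on the two sides contain $N^*$ and $Z^*$, so we can complete the bijection.

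Now distinct $v,w$ are adjacent in $G$ if and only if some $F$-class meets both $C_v\bs(Y_0\cup Y_1)$ and $C_w\bs(Y_0\cup Y_1)$. This defines $G$ on $V$.
\end{proof}

The third construction uses only finite sets.

\begin{proposition}\label{finite}
Suppose $M$ has blocks, and $N$ has blocks or a thin graph. Then some overlay uniformly defines all finite graphs.
\end{proposition}

\begin{proof}
We show that any finite partial bijection has a finite extension which ensures that a given finite graph $G$ is defined, by formulas that do not depend on $G$, however the bijection is completed. This suffices: we treat the finite graphs in turn, interleaving back-and-forth steps if $\lambda=\aleph_0$. Below, \emph{fresh} means disjoint from all points used or reserved so far.

\emph{Classes.} Let the blocks of $M$ be given by $\psi(x,\bar y)$, with $\bar y$ of length $r$. Given $m$, take $m$ fresh blocks with fresh parameters, each of size at least $m\,2^{(rm)^r}$. Let $P$ be the set of their parameters. Each of these blocks is a union of at most $2^{(rm)^r}$ classes of $\equiv_P$. So there are $m$ fresh finite classes, disjoint from $P$, each with at least $m$ points. The same applies to $N$ if it has blocks.

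\emph{Naming.} Let $U\subseteq M$ be finite and unused. We can make $U$ definable by a fixed formula, using only $U$ and fresh points.

If $N$ has blocks, take a fresh block $B'$ of $N$ with $|B'|\ge|U|$, and a fresh block $B$ of $M$ with $|B|\ge|B'|$. Identify $B'$ with the union of $U$ and a subset of $B$. Then $U=B'\bs B$. By symmetry, we can also name finite subsets of $N$.

If instead $N$ has a thin graph $\Gamma$, take a fresh block $B$ of $M$ with $|B|\ge|U|$. Take $|B|$ separated edges $x_iy_i$ with fresh neighborhoods. Identify the $x_i$ with the points of $B$, and $|U|$ of the $y_i$ with the points of $U$. Identify all other neighbors of the $x_i$ with points of a large fresh block $B^*$. Then $U$ is the set of $\Gamma$-neighbors of $B$ outside $B^*$.

\emph{Coding.} Let $G$ have $m$ vertices. Reserve a set $P$ and classes $C_v$ as above, one for each vertex. Let $V$ consist of one point from each $C_v$. Name $P$ and $V$, so that the sets $C'_v=C_v\bs V$ are uniformly definable.

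If $N$ has blocks, likewise reserve a set $P'\subseteq N$ and a finite $\equiv_{P'}$-class $K_e$ with at least three points for each edge $e$ of $G$. Name $P'$ and a set $V'$ consisting of one point from each $K_e$. For $e=vw$, identify two points of $K_e\bs V'$ with unused points of $C'_v$ and $C'_w$, and its other points with fresh points of $M$. Then distinct $v,w$ are adjacent if and only if the $\equiv_{P'}$-class of some point of $V'$ meets both $C'_v$ and $C'_w$.

If instead $N$ has a thin graph, take enough separated edges with fresh neighborhoods. For each edge $vw$ of $G$, identify one of them with a pair of unused points from $C'_v$ and $C'_w$. Identify each remaining point of $\bigcup_vC'_v$ with an end of a further one. Then distinct $v,w$ are adjacent if and only if an edge of $\Gamma$ joins $C'_v$ to $C'_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the locally finite graph obtained as the disjoint union of all finite graphs, each with one extra vertex joined to all of its vertices. A structure that defines this graph uniformly defines all finite graphs, as neighborhoods. So it suffices to apply any one of the three propositions.

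If either structure is weakly minimal but not mutually algebraic, use Proposition~\ref{wm}. Otherwise one of them, say $M$, is not weakly minimal.

Suppose $N$ has a thin graph, and apply Lemma~\ref{room} to $M$ with $k=4$. If $M$ has blocks, use Proposition~\ref{finite}. Otherwise use Propositions~\ref{frames}(2) and~\ref{pads}.

Now suppose $N$ has no thin graph. By Corollary~\ref{wmthin}, it is not weakly minimal. If $M$ has a thin graph, exchange the two structures and use the previous paragraph. So assume neither has one. If both have blocks, use Proposition~\ref{finite}. Otherwise one of them has a partition as in Lemma~\ref{room}(1). Its part $Z$ is not purely monadic and has no thin graph, so Propositions~\ref{frames}(3) and~\ref{pads} apply.
\end{proof}

The proof gives every locally finite countable graph, except in the cases handled by Proposition~\ref{finite}. We do not know whether it can be improved in those cases.

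\begin{proof}[Proof of Theorem~\ref{countable}]
$(1)\Rightarrow(2)$. Let $N=(\lambda,Y)$. It suffices to find a model of $T$ of size $\lambda$ and an overlay of it with $N$ that defines $G$, since we can then transport the model to $\lambda$. If $T$ is weakly minimal, Proposition~\ref{wm} applies to any model of size $\lambda$.

Otherwise, work in a $\lambda^+$-saturated model. There a non-narrow family has infinitely many members with pairwise infinite differences. So Lemma~\ref{room}(1) applies, and gives a partition into infinite definable sets $X,D_0,\dots,D_4$ with $X$ not weakly minimal. Choose infinitely many members of a definable family of $X$ with pairwise infinite differences, and let $P_0\subseteq X$ be the countable set of their parameters. By saturation, $\equiv_{P_0}$ has infinitely many uncountable classes in $X$.

Take an elementary submodel $M$ of size $\lambda$ that contains $P_0$, all the other parameters used, $\lambda$ points of $D_4$, and infinitely many points outside $P_0$ from each of infinitely many of these classes. In $M$, let $Z=X\cup D_4$. For any infinite $\kappa\le\lambda$, form $P$ by adding to $P_0$ a set of $\kappa$ points of $D_4$, leaving $\lambda$ points outside. As $P_0=P\cap X$, this gives a full $\kappa$-frame in $Z$. Now apply Proposition~\ref{pads}.

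$(2)\Rightarrow(1)$. Suppose $T$ is mutually algebraic. Let $Y$ be an equivalence relation on $\lambda$ whose classes are finite and of unbounded size. We show that no $(M,Y)$ defines the random graph.

A binary relation $\eta$ definable in $(M,Y)$ is definable without parameters from $Y$ and finitely many mutually algebraic relations. Together these have a locally finite Gaifman graph. By Gaifman's locality theorem \cite{Gai}, there are a finite coloring of $\lambda$ and $d<\omega$ such that, for $a,b$ at distance more than $d$, the truth of $\eta(a,b)$ depends only on the colors of $a$ and $b$.

If $\eta$ defined the random graph, there would be distinct points $a_i,b_j$ with $\eta(a_i,b_j)$ if and only if $i\le j$. We may assume that all the $a_i$ have one color, as do all the $b_j$. By local finiteness, there is a distant pair with $i<j$ and another with $i>j$. This is a contradiction.
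\end{proof}

\section{Overlays with a purely monadic structure}\label{onepred}

It remains to show that a failure of a monadic property can be witnessed in the given model, by a single predicate of prescribed size. For NIP we obtain the independence property here, but we do not claim that all finite graphs are uniformly defined.

\begin{proposition}\label{one}
Let $|M|=\lambda$ and $\aleph_0\le\kappa\le\lambda$, and let $\PP$ be one of NFCP, stable, and NIP. If $M$ is not monadically $\PP$, then there is $U\subseteq M$ with $|U|=\kappa$ and $|M\bs U|=\lambda$ such that $(M,U)$ is not $\PP$.
\end{proposition}

\begin{proof}
We may assume that $M$ is $\PP$, and hence NIP. By Fact~\ref{grids}(1), there are two cases.
\begin{enumerate}
\item[(i)] $M$ is not monadically NIP.
\item[(ii)] $\PP$ is NFCP, and $M$ is stable and monadically NIP but not mutually algebraic.
\end{enumerate}
For each $n$, take an $n\times n$ grid from Fact~\ref{grids}(2) in case (i), and from Fact~\ref{grids}(3) in case (ii). Let $\Omega$ be the countable set of all cells of these grids. A cell $\alpha=(i,j)$ has a point $c_\alpha$ and a definable set $D_\alpha$, namely $\phi(M,\bar a_i,\bar b_j)$ or $\phi(M,\bar a_i)$.

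Call a subset of $\Omega$ \emph{rich} if it contains arbitrarily large square subgrids. By the bipartite Ramsey theorem, the sets that are not rich form a proper ideal. So there is an ultrafilter $\VV$ on $\Omega$ consisting of rich sets. Say that a point $z$, in any elementary extension of $M$, is \emph{constant on} $B\subseteq\Omega$ if the truth of $z\in D_\alpha$ is the same for all $\alpha\in B$. The following is a variant of an argument of Simon \cite[Lemma 2.8]{Sim}.

\begin{claim*}
There are $B_0\supseteq B_1\supseteq\cdots$ in $\VV$ such that every $z$ is constant on some $B_k$.
\end{claim*}

By NIP, there is $m$ such that each $m$-tuple of cells omits some pattern $\epsilon\in2^m$ of membership in its sets $D_\alpha$. Let $S^\epsilon_m$ be the set of $m$-tuples omitting $\epsilon$. For $t<m$, let $S^\epsilon_t$ be the set of $\bar\alpha\in\Omega^t$ such that
$$B^\epsilon_{\bar\alpha}=\{\beta:\bar\alpha\beta\in S^\epsilon_{t+1}\}\in\VV.$$
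By downward induction, the sets $S^\epsilon_t$ cover $\Omega^t$. Fix $\epsilon$ such that $S^\epsilon_0$ contains the empty tuple. The sets $B^\epsilon_{\bar\alpha}$, for $\bar\alpha\in S^\epsilon_t$ and $t<m$, are countably many members of $\VV$. If $z$ were constant on none of them, we could build a tuple in $S^\epsilon_m$, one cell at a time, on which $z$ has the pattern $\epsilon$. Taking finite intersections proves the claim.

In an elementary extension, let $z_1$ realize the limit along $\VV$ of the types of the points $c_\alpha$ over $M$. Let $z_2$ realize a complete type over $M$ all of whose formulas have $\lambda$ solutions in $M$. We may assume that both are constant on $B_0$. Let $M_k$ be the set of points of $M$ that are constant on $B_k$. These sets increase to $M$. If $\lambda$ has uncountable cofinality, we may assume $|M_0|=\lambda$, and we put $\lambda_n=0$. Otherwise, fix cardinals $\lambda_n<\lambda$ increasing to $\lambda$.

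We recursively choose $k_0<k_1<\cdots$ and $(n+1)\times(n+1)$ subgrids $\Omega_n\subseteq B_{k_n}$. Index the cells of $\Omega_n$ by $0\le i,j\le n$, and put
$$T_n=\bigcup_{1\le i,j\le n}(D_{ij}\bs D_{00}).$$
The formula defining $T_n$ fails of $z_1$, of $z_2$, and of every point of $M_{k_n}$. So at step $n$, the set $H=M\bs\bigcup_{m<n}T_m$ has size $\lambda$, and $\{\alpha:c_\alpha\in H\}\in\VV$. Choose $k_n$ so large that $M_{k_n}$ contains the points of all earlier subgrids and at least $\lambda_n$ points of $H$. By richness, choose $\Omega_n\subseteq B_{k_n}$ with all its points in $H$.

Then $J=M\bs\bigcup_nT_n$ has size $\lambda$, and the points of $\Omega_n$ lie in no $T_m$ with $m\ne n$. Given sets $G_n\subseteq\{1,\dots,n\}^2$, let $U$ consist of the points $c_{ij}$ of $\Omega_n$ with $(i,j)\in G_n$, for all $n$, together with $\kappa$ points of $J$ chosen to leave $\lambda$ points outside. In $\Omega_n$, for $i,j\ge1$, we have
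$$U\cap(D_{ij}\bs D_{00})=\{c_{kl}:(k,l)\in G_n\}\cap D_{ij}.$$

In case (i), this set is non-empty exactly when $(i,j)\in G_n$. Letting the $G_n$ contain all finite bipartite graphs as induced subgraphs, we obtain the independence property. In case (ii), take $G_n=\{1,\dots,n\}^2$. The displayed set then has exactly $n$ points. So $(M,U)$ does not eliminate $\exists^\infty$, and is not NFCP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
The implication $(2)\Rightarrow(1)$ is trivial. For $(3)\Rightarrow(2)$, use Fact~\ref{MA} if both structures are mutually algebraic. If one is purely monadic, then every relation definable in an overlay is definable in a monadic expansion of the other.

Suppose (3) fails. If neither structure is purely monadic, Theorem~\ref{main} gives an overlay with the independence property, so (1) fails. Otherwise, say $N$ is purely monadic. Then $M$ is not monadically $\PP$. Some definable relation of $N$ is not definable from equality and parameters, so at least two of its finitely many twin classes are infinite. Hence $N$ has an infinite definable set $D$ with $|N\bs D|=|N|$. Apply Proposition~\ref{one} with $\kappa=|D|$, and take an overlay that identifies $D$ with $U$. This overlay is not $\PP$.
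\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} B. Baizhanov and J. T. Baldwin, \emph{Local homogeneity}, J. Symbolic Logic \textbf{69} (2004), 1243--1260.

\bibitem{BS} J. T. Baldwin and S. Shelah, \emph{Second-order quantifiers and the complexity of theories}, Notre Dame J. Formal Logic \textbf{26} (1985), 229--303.

\bibitem{BLnip} S. Braunfeld and M. C. Laskowski, \emph{Characterizations of monadic NIP}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 948--970; with corrigenda, arXiv:2104.12989.

\bibitem{BL} S. Braunfeld and M. C. Laskowski, \emph{Worst case expansions of complete theories}, arXiv:2107.10920.

\bibitem{Gai} H. Gaifman, \emph{On local and non-local properties}, Proceedings of the Herbrand Symposium, North-Holland, 1982, 105--135.

\bibitem{Las} M. C. Laskowski, \emph{Mutually algebraic structures and expansions by predicates}, J. Symbolic Logic \textbf{78} (2013), 185--194.

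\bibitem{Sh73} S. Shelah, \emph{There are just four second-order quantifiers}, Israel J. Math. \textbf{15} (1973), 282--300.

\bibitem{Sh86} S. Shelah, \emph{Classifying generalized quantifiers}, Around classification theory of models, Lecture Notes in Math. 1182, Springer, 1986.

\bibitem{Sim} P. Simon, \emph{Invariant types in NIP theories}, arXiv:1401.6715.

\bibitem{Sud} S. V. Sudoplatov, \emph{Expansions and restrictions of structures and theories, their hierarchies}, arXiv:2502.03051.

\end{thebibliography}

\end{document}
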